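\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\aF}{\mathbf{a}}
\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\red}{\operatorname{red}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fiber coefficients by counting generators]{The Hilbert coefficients of
the fiber cone\\ by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ideal $I$ of analytic spread two whose associated graded ring has
negative $a$-invariant, D'Cruz and Puthenpurakal proved that the Hilbert
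coefficients of the fiber cone satisfy $f_1(I)\le f_0(I)-1$, and they determined
when equality holds. We give a short proof from textbook facts. The number
$f_0(I)-f_1(I)-1$ turns out to be the number of generators minus the rank of one
module over a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(A,\m)$ denotes a Noetherian local ring whose residue field $k$ is
infinite, and $I$ is a proper ideal. We write
$F(I)=\bigoplus_{n\ge0}I^n/\m I^n$ for its \emph{fiber cone},
$G=\bigoplus_{n\ge0}I^n/I^{n+1}$ for its associated graded ring, and
$l=l(I)=\dim F(I)$ for its \emph{analytic spread}. For large $n$ the minimal
number of generators $\mu(I^n)$ equals $f_I(n)$, where
\[
f_I(z)=\sum_{i=0}^{l-1}(-1)^if_i(I)\binom{z+l-1-i}{l-1-i}.
\]
The \emph{$a$-invariant} $\aF(I)$ is the top nonzero degree of $H^l_{G_+}(G)$.

D'Cruz and Puthenpurakal discovered that the sign of $\aF(I)$ constrains the
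coefficients $f_i(I)$. Their main result \cite[Theorem 1]{DP} is the following.

\begin{thm}\label{main}
Suppose that $l(I)=2$ and $\aF(I)<0$. Then:
\begin{enumerate}[\rm (1)]
\item $f_1(I)\le f_0(I)-1$;
\item $f_1(I)=f_0(I)-1$ if and only if $F(I^n)$ is \CM\ for all $n\gg0$;
\item $f_1(I)=f_0(I)-1$ whenever $\grade(I)=2$.
\end{enumerate}
\end{thm}

The proof in \cite{DP} rests on Hoa's theorem on reduction numbers of high powers
\cite[2.6]{Hoa}. Parts (1) and (3) are read off from the homology of a
Koszul-type complex. Part (2) is the long one. It uses the depth of high Veronese
subrings, a filter-regular element whose powers stay filter-regular, the
structure of modules over a principal ideal domain, and the lifting of a free
resolution. A variant indicated in \cite[Remark 4.13]{DP} trades the complex for
a theorem of Shah \cite[Theorem 1]{Shah} and keeps the other steps. We know of no
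other proof.

We replace all the steps in the proof of (2) by one count. For $n\gg0$ the ring
$F(I^n)$ is a module over a polynomial ring $S$ in two variables, and
\[
f_0(I)-f_1(I)-1=\mu_S\big(F(I^n)\big)-\rank_S F(I^n).
\]
The right side is nonnegative, and it vanishes exactly when the module is free.
This gives (1) and (2) together. Part (3) is the subadditivity of $\mu$ on a
Koszul sequence. We do not assume the theorems of Hoa and Shah. The one
consequence of Hoa's theorem that is needed follows from a pigeonhole argument on
monomials (Lemma \ref{key}).

Two ingredients are borrowed. Testing a fiber cone for the \CM\ property by
comparing its multiplicity with its length modulo a minimal reduction is a
familiar device; see \cite{Shah} and \cite[Theorem 2.1]{DRV}. The Koszul
sequences we use come from \cite[Section 3]{DP}.

Lemma \ref{key} also makes the second theorem of \cite{DP} independent of Hoa's
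result. We include it, in the general form \cite[Theorem 5.5]{DP}; here our proof
is a condensed version of theirs.

\begin{thm}\label{second}
Suppose that $l(I)=\grade(I)=3$ and $\aF(I)<0$, and that some minimal reduction
$(x_1,x_2,x_3)$ of $I$ satisfies
\[
I^{2n}\cap(x_1^n,x_2^n,x_3^n)=(x_1^n,x_2^n,x_3^n)I^n\quad\text{for all }n\gg0.
\]
Then $f_2(I)\ge f_1(I)-f_0(I)+1$. The hypotheses hold if $A$ and $G$ are \CM\ of
dimension three and $I$ is $\m$-primary with reduction number at most two.
\end{thm}

Section 2 lists the standard facts that we use, and Section 3 contains the lemma
on high powers. Theorem \ref{main} is proved in Section 4 and Theorem
\ref{second} in Section 5.

\section{Preliminaries}

From here on $l\ge2$, and we abbreviate $f_i(I)$ to $f_i$.

\begin{s}\label{reductions}
Since $k$ is infinite, a minimal reduction $J$ of $I$ is generated by $l$
elements $x_1,\dots,x_l$, and their images $X_1,\dots,X_l$ in $F(I)_1$ are
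algebraically independent over $k$ \cite{NR}. Fix $r\ge1$ with $I^{r+1}=JI^r$, so
that $I^m=J^{m-r}I^r$ for $m\ge r$. Put
\[
J^{[n]}=(x_1^n,\dots,x_l^n),\qquad p=x_1\cdots x_l.
\]
The ideals $J^{[n]}$ and $I$ have the same radical. Hence, if $\grade(I)=l$, then
$x_1^n,\dots,x_l^n$ is a regular sequence \cite[1.6.19]{BH}.
\end{s}

\begin{s}\label{cech}
The images of the $x_i$ in $G_1$ generate $G_+$ up to radical, so their \v Cech
complex computes $H^l_{G_+}(G)$; see \cite[Chapter 5]{BS}. Thus for $m\ge0$ the
elements of $H^l_{G_+}(G)_m$ are the classes of fractions $a/p^t$ with $t\ge1$
and $a\in I^{lt+m}$. Such a class is zero if and only if
\[
p^{n-t}a\in J^{[n]}I^{(l-1)n+m}+I^{ln+m+1}
\]
for some $n\ge t$, and then this holds for every larger $n$.
\end{s}

\begin{s}\label{rank}
Let $S$ be a standard graded polynomial ring in two variables over $k$, and let
$M$ be a finitely generated graded $S$-module.
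\begin{enumerate}[\rm (a)]
\item $\dim_kM_j=j\cdot\rank_SM+O(1)$ as $j\to\infty$. Indeed, $M$ has a graded
free submodule with torsion quotient.
\item $\mu_S(M)\ge\rank_SM$, with equality if and only if $M$ is free. Indeed,
the difference is the rank of the kernel of a minimal free cover, and this kernel
is torsion-free.
\item If $M$ is a graded ring containing $S$, then $M$ is \CM\ if and only if it
is free over $S$, by the Auslander--Buchsbaum formula.
\end{enumerate}
\end{s}

\section{A lemma on high powers}

The statement below is contained in \cite[2.6]{Hoa}. We prove it directly.

\begin{lemma}\label{key}
If $\aF(I)<0$, then $I^{ln}=J^{[n]}I^{(l-1)n}$ for all $n\gg0$.
\end{lemma}

\begin{proof}
Let $n\ge r$. In a monomial of degree $ln-r$ in $x_1,\dots,x_l$, either some
exponent is at least $n$, or every exponent is at least $ln-r-(l-1)n=n-r$.
Therefore
\[
I^{ln}=J^{ln-r}I^r\subseteq J^{[n]}I^{(l-1)n}+p^{n-r}I^{lr}.
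\]
Since $H^l_{G_+}(G)_0=0$, the class of $a/p^r$ is zero for each of the finitely
many generators $a$ of $I^{lr}$. By \ref{cech},
\[
p^{n-r}I^{lr}\subseteq J^{[n]}I^{(l-1)n}+I^{ln+1}\quad\text{for all }n\gg0.
\]
Combine the two inclusions and apply Nakayama's lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{s}\label{setup}\textbf{Setup.}
Let $l=2$ and $\aF(I)<0$. By Lemma \ref{key} there is an $n_0\ge1$ such that
\[
I^{2n}=J^{[n]}I^n\quad\text{and}\quad\mu(I^n)=nf_0+f_0-f_1
\qquad\text{for all }n\ge n_0.
\]
For any $n\ge n_0$, consider the standard graded rings
\[
S=k[X_1^n,X_2^n]\ \subseteq\ B=F(I^n)=\bigoplus_{j\ge0}F(I)_{nj}.
\]
By \ref{reductions}, $S$ is a polynomial ring in two variables.
\end{s}

\begin{proof}[Proof of Theorem \ref{main}]
The equality $I^{2n}=J^{[n]}I^n$ gives $B_2=S_1B_1$, so
$B/S_+B=k\oplus(B_1/S_1)$. Hence $B$ is a finitely generated $S$-module with
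\[
\mu_S(B)=1+\big(\mu(I^n)-2\big)=nf_0+f_0-f_1-1.
\]
For $j\ge1$ we have $\dim_kB_j=\mu(I^{nj})=jnf_0+f_0-f_1$, so $\rank_SB=nf_0$ by
\ref{rank}(a). Subtracting,
\[
\mu_S(B)-\rank_SB=f_0-f_1-1.
\]
By \ref{rank}(b) and (c), this number is nonnegative, and it is zero if and only
if $B=F(I^n)$ is \CM. As $n\ge n_0$ was arbitrary, (1) and (2) are proved.

Now let $\grade(I)=2$. Then $x_1^n,x_2^n$ is a regular sequence, so every
relation between these two elements is a multiple of $(-x_2^n,x_1^n)$. Thus the
surjection
\[
I^n\oplus I^n\longrightarrow I^{2n},\qquad(a,b)\longmapsto ax_1^n+bx_2^n,
\]
has cyclic kernel. It follows that $1\ge2\mu(I^n)-\mu(I^{2n})=f_0-f_1$. Together
with (1), this proves (3).
\end{proof}

In \cite[Theorem 4.9]{DP} the number $f_0-f_1-1$ is expressed as a sum of shifts
in a resolution of $F(I^n)$. That formula was not needed above, but the same
count recovers it and identifies each shift.

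\begin{corollary}\label{resolution}
In the setup \ref{setup}, put $c=f_0-f_1-1$. For $n\gg0$ the minimal free
resolution of $F(I^n)$ over $S$ is
\[
0\longrightarrow S(-2)^{c}\longrightarrow S\oplus S(-1)^{nf_0+c-1}
\longrightarrow F(I^n)\longrightarrow0.
\]
\end{corollary}

\begin{proof}
The minimal free cover was found above; call its kernel $Z$. The ideal
$H^0_{F(I)_+}(F(I))$ is proper and has finite length, so it meets $B$ trivially
when $n\gg0$. It contains every element of $B$ killed by $X_1^n$ and $X_2^n$.
Hence $B$ has positive depth over $S$, and $Z$ is free by the
Auslander--Buchsbaum formula. Finally $Z_0=0$, and for $j\ge1$
\[
\dim_kZ_j=(j+1)+j(nf_0+c-1)-(jnf_0+c+1)=c(j-1).
\]
So $Z\cong S(-2)^c$.
\end{proof}

Every value $c\ge0$ occurs. The case $c=1$ of the next example is
\cite[Example 4.3]{DP}.

\begin{example}
Let $A=k[[x,y,z_1,\dots,z_c]]/(z_iz_j,\ xz_i:1\le i,j\le c)$ and $I=\m$. As a
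module over $T=k[x,y]$ we have $G=F(\m)=T\oplus(T/xT)(-1)^c$. So $l(\m)=2$ and
$\aF(\m)=-2$. Also $\mu(\m^n)=n+1+c$ for $n\ge1$, whence $f_0=1$ and $f_1=-c$.
\end{example}

\section{Analytic spread three}

\begin{proof}[Proof of Theorem \ref{second}]
Let $J$ be the given reduction and take $n\gg0$. Put $K=I^n$, $Q=J^{[n]}$, and
$u=x_1^n$, $v=x_2^n$, $w=x_3^n$. The Koszul differentials of the regular sequence
$u,v,w$,
\begin{align*}
\partial_1(a,b,c)&=au+bv+cw,\\
\partial_2(\alpha,\beta,\gamma)&=(-\alpha v-\beta w,\ \alpha u-\gamma w,\
\beta u+\gamma v),
\end{align*}
restrict to a complex
\begin{equation}\label{strand}
K^{\oplus3}\xrightarrow{\ \partial_2\ }(K^2)^{\oplus3}
\xrightarrow{\ \partial_1\ }K^3\longrightarrow0.
\end{equation}

This complex is exact. Surjectivity of $\partial_1$ is Lemma \ref{key}. An
element of its kernel equals $\partial_2(\alpha,\beta,\gamma)$ for some
$\alpha,\beta,\gamma\in A$, and its coordinates lie in $K^2\cap Q=QK$. As $u,v,w$
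is a regular sequence in $K$, the module $Q/QK$ is free over $A/K$ with basis
$u,v,w$. Hence $\alpha,\beta,\gamma\in K$.

Tensoring \eqref{strand} with $k$ preserves exactness. The map
$\partial_2\otimes k$ kills the class of $(w,-v,u)$, which is nonzero because
$X_1^n\ne0$. Therefore $3\mu(K^2)\le\mu(K^3)+3\mu(K)-1$. The third difference of
the quadratic polynomial $f_I$ vanishes, so
\[
1\le3f_I(n)-3f_I(2n)+f_I(3n)=f_I(0)=f_0-f_1+f_2.
\]
This is the asserted inequality.

It remains to check the hypotheses in the \CM\ case. There $l(I)=\grade(I)=3$,
and we may choose $J$ with $I^3=JI^2$. A monomial of degree at least $3n-2$ in
$x_1,x_2,x_3$ has an exponent at least $n$. Hence
\[
I^{3n+m}=J^{3n+m-2}I^2=J^{[n]}I^{2n+m}\qquad\text{for }n\ge1,\ m\ge0,
\]
and $\aF(I)<0$ by \ref{cech}. The images of $x_1^n,x_2^n,x_3^n$ in $G_n$ are a
homogeneous system of parameters of $G$, so they form a $G$-regular sequence. By
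the Valabrega--Valla criterion \cite[Section 2]{VV}, this implies
$I^m\cap J^{[n]}=J^{[n]}I^{m-n}$ for all $m\ge n$. Take $m=2n$.
\end{proof}

\end{document}
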